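\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\HH}{\operatorname{H}}
\newcommand{\rH}{\widetilde{\operatorname{H}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of homological stability]{A short proof of homological stability for diffeomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
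We give a short proof of homological stability for the diffeomorphism groups, relative to a disk, of connected sums of copies of $S^d\times S^d$, $d>2$. It yields the rational theorem of Berglund and Madsen, and in fact the integral isomorphism range of Galatius and Randal-Williams. The main geometric step combines Whitney's trick with division with remainder.
\end{abstract}

\maketitle

\section{Introduction}
There are two established ways to compare the diffeomorphism groups of a high dimensional manifold before and after connected sum with $S^d\times S^d$. One passes through block diffeomorphisms and homotopy automorphisms. The other follows Harer's work on surfaces \cite{Harer} and lets the group act on a complex of submanifolds. The basic case for both is the manifold
$$M_g=\#^g(S^d\times S^d).$$
Let $\Diff_D(M_g)$ be the group, in the $C^\infty$-topology, of diffeomorphisms that are the identity on an embedded $2d$-disk $D$. Attaching one more summand next to $D$ and extending diffeomorphisms by the identity gives the stabilization map, cf.\ \S\ref{sec:stabilizers}. The first method led to the main result of \cite{BM}.

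\begin{theorem}[Berglund, Madsen] \label{thm:BM}
If $d>2$ and $k<\min(d-2,\frac12(g-5))$, then stabilization induces an isomorphism
$$\HH_k(B\Diff_D(M_g);\QQ)\rightarrow \HH_k(B\Diff_D(M_{g+1});\QQ).$$
\end{theorem}

The proof in \cite{BM} rests on rational homotopy theory, surgery theory, Morlet's disjunction lemma and Charney's stability theorem with twisted coefficients \cite{Charney}. Independently, Galatius and Randal-Williams used the second method to prove integral stability in a range that does not depend on $d$, first for $M_g$ \cite{GRW12} and then for all simply connected $2d$-manifolds \cite{GRW18}. Sierra \cite{Sierra} has since obtained improved ranges by means of $E_k$-algebras.

The simplest earlier proof known to us is that of \cite{GRW12}. It starts from Charney's connectivity theorem for a complex of hyperbolic planes in a quadratic module. Wall's quadratic form and Haefliger's embedding theorem relate this complex to a discrete complex of embedded handles. Null-homotopies are lifted from the former to the latter, once a theorem on Cohen--Macaulay complexes has made them injective on simplices. The theory of Serre microfibrations then transfers the connectivity to a topologized complex, and a spectral sequence concludes the argument.

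We keep the handles and the spectral sequence, and replace the other steps by two direct arguments. The outcome is the following statement, which contains Theorem \ref{thm:BM} and has the same isomorphism range as \cite{GRW18}.

\begin{theorem} \label{thm:main}
If $d>2$, then the stabilization map
$$s\colon \HH_k(B\Diff_D(M_g);\ZZ)\rightarrow \HH_k(B\Diff_D(M_{g+1});\ZZ)$$
is surjective for $g\geq 2k+2$ and bijective for $g\geq 2k+3$.
\end{theorem}

The first argument shows that deleting a sphere, or a whole handle, from a simply connected $2d$-manifold lowers its genus by at most one (\S\ref{sec:genus}). With this estimate, an induction inside the manifold shows that the discrete complex of handles is highly acyclic (\S\ref{sec:handles}). No algebraic complex appears, so nothing has to be lifted.

The second argument makes it unnecessary to know the connectivity of the topologized complex. We resolve $B\Diff_D(M_g)$ by \emph{local sections} of the universal bundle of handles. The fibers of this resolution are discrete complexes of the kind just treated. It maps to the usual resolution, and the existence of that map is all the spectral sequence requires (\S\ref{sec:stability}).

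Besides transversality and tubular neighborhoods, we quote only Whitney's trick, the disk and isotopy extension theorems, and the agreement of singular and sheaf cohomology.

\begin{remark}
Much of the framework is due to Galatius and Randal-Williams. The complex of handles with disjoint cores, the shrinking of handles, and the deduction of cancellation from connectedness come from \cite{GRW12,GRW18}. The two-step induction for Theorem \ref{thm:acyclic} is modeled on their treatment of quadratic modules in \cite{GRW18}. Proposition \ref{prop:genus}(i) is a geometric form of the estimate of the Witt index used there, which goes back to Wall \cite{Wall}. Lemma \ref{lemma:sheaf} is a homological form of a result that they derive from an extension of Weiss's microfibration lemma \cite{Weiss}. The tubing in Proposition \ref{prop:genus}(ii) is a variant of Norman's trick \cite{Norman}. The spectral sequence argument is Quillen's; see \cite{HV} for an account of it, and of tethers and link arguments.
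\end{remark}

Throughout, $d>2$ and $T=S^d\times S^d$. Manifolds are smooth and oriented, and diffeomorphisms and codimension zero embeddings preserve orientation. Homology has integer coefficients.

\section{Whitney's trick and the genus of a complement} \label{sec:genus}
In this section $U$ is a simply connected $2d$-manifold without boundary, not necessarily compact. A \emph{sphere} in $U$ will mean an oriented embedded $S^d$ with trivial normal bundle. A \emph{pair} consists of two spheres that meet transversally in exactly one point; it has a neighborhood diffeomorphic to one of $S^d\vee S^d$ in $T$. A \emph{system} is a finite collection of disjoint pairs, and the \emph{genus} $\gamma(U)$ is the supremum of the number of pairs in a system. Our aim is the following estimate.

\begin{proposition} \label{prop:genus}
Let $A\subset U$ be a connected, properly embedded $d$-manifold without boundary.
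\begin{enumerate}
\item[(i)] $\gamma(U\setminus A)\geq \gamma(U)-1$.
\item[(ii)] If a sphere $a\subset U$ meets $A$ transversally in exactly one point, then also $\gamma(U\setminus (a\cup A))\geq \gamma(U)-1$.
\end{enumerate}
\end{proposition}

\subsection{Moving spheres in the middle dimension}
Since $d\geq 3$, general position shows that $U$ remains simply connected when we delete a closed subset which is a finite union of submanifolds of dimension at most $d$. We use this freely. Algebraic intersection numbers are written $A'\cdot A$.

\begin{theorem}[Whitney] \label{thm:whitney}
Let $A',A\subset U$ be connected, properly embedded $d$-manifolds without boundary that meet transversally in finitely many points. If $A'\cdot A=0$, then a compactly supported isotopy of $U$ moves $A'$ off $A$.
\end{theorem}

See \cite{Whitney} or \cite[Theorem 6.6]{Milnor}; each cancellation takes place near a $2$-disk, so the submanifolds need not be compact. Suppose that $Z$ is a finite union of spheres that meets $A'\cup A$ in finitely many points, none of them in $A'\cap A$. Then the isotopy can be taken to fix a neighborhood of $Z$, as one sees by applying the theorem in $U\setminus Z$. Putting a system in general position with $A$ and moving one sphere at a time, we obtain:
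\begin{equation} \label{eq:off}
\text{if $c\cdot A=0$ for all spheres $c$ of a system, then it can be moved off $A$.}
\end{equation}

For disjoint spheres $c$ and $a$, let $c\pm a$ denote the result of joining $c$ by a thin tube along an arc to a nearby parallel copy of $a$, with the same or the opposite orientation. The normal bundle is again trivial, because the construction is modeled on tubing two round spheres together inside $\RR^{d+1}\subset\RR^{2d}$. We always choose the arc to avoid the other $d$-manifolds under consideration. Then $c\pm a$ is disjoint from $a$, and its intersections with the other manifolds are those of $c$ together with a copy of those of $a$.

\begin{lemma} \label{lemma:slide}
Let $(a_1,b_1),\ldots,(a_g,b_g)$ be a system and let $c$ be one of $a_j,b_j$ with $j>1$. For either sign, one can form a new system by replacing $c$ with a sphere homologous to $c\pm a_1$ and $b_1$ with some other sphere, leaving the remaining spheres unchanged.
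\end{lemma}

\begin{proof}
Let $c^*$ be the partner of $c$. Put $c'=c\pm a_1$ and $b_1'=b_1+\epsilon c^*$, with $\epsilon=\pm1$. These meet the remaining spheres exactly as $c$ and $b_1$ did. They meet each other in two points, one near $a_1\cap b_1$ and one near $c\cap c^*$. Changing $\epsilon$ changes the sign of the second point only, so we may arrange that $c'\cdot b_1'=0$. Now move $c'$ off $b_1'$ by Theorem \ref{thm:whitney}, fixing a neighborhood of the remaining spheres.
\end{proof}

\subsection{Removing a submanifold}
Lemma \ref{lemma:slide} lets us divide intersection numbers with remainder.

\begin{proof}[Proof of Proposition \ref{prop:genus}]
(i) Suppose that $U$ contains a system of $g$ pairs. By \eqref{eq:off} we may assume that one of its spheres has non-zero intersection number with $A$. Among all systems of $g$ pairs, with all labelings and orientations, choose one for which $\mu=a_1\cdot A$ is positive and as small as possible. For $j>1$, Lemma \ref{lemma:slide} changes any one of the numbers $a_j\cdot A$, $b_j\cdot A$ by $\pm\mu$ without affecting the others or $\mu$. We may therefore bring them all into the interval $[0,\mu)$. They then vanish, by the minimality of $\mu$, and \eqref{eq:off} moves the last $g-1$ pairs off $A$.

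(ii) By (i) we have $\gamma(U\setminus a)\geq\gamma(U)-1$. Take a system in $U\setminus a$ and one of its spheres $c$. Replacing $c$ by $c\pm a$, with a parallel copy so close to $a$ that it misses the system, gives another system in $U\setminus a$ and changes $c\cdot A$ by $\pm1$. By repeating this we make all intersection numbers with $A$ zero. Now apply \eqref{eq:off} to the connected submanifold $A\setminus a$ of the simply connected manifold $U\setminus a$.
\end{proof}

\section{The complex of handles} \label{sec:handles}
In this section $M=M_g$, the disk $D\subset M$ is identified with the unit disk of $\RR^{2d}$, and $G=\Diff_D(M)$. We define the spaces of handles on which $G$ acts, prove that the associated discrete complexes are highly acyclic, and determine the stabilizers.

\subsection{Tethered handles}
Choose disjoint closed round disks $F_t\subset \partial D$ with centers $x_t$, for $t\in\NN=\{1,2,\ldots\}$. Choose smooth functions $f_t\colon\partial D\rightarrow[0,1)$ with $f_t>0$ exactly on the interior of $F_t$. For a finite set $J\subset\NN$, let
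$$D_J=\Big\{\,rx \;\Big|\; x\in\partial D,\ 0\leq r\leq 1+\sum_{t\in J}f_t(x)\Big\}\subset \interior(2D).$$
This is a smooth disk, consisting of $D$ and one bump for each $t\in J$. Fix an interior point $y_t$ of the $t$'th bump on the ray through $x_t$. Let $P_J$ be obtained from $D_J$ by connected sum with $T$ at each $y_t$, $t\in J$. We write $P_t$ for $P_{\{t\}}$.

Since $T\setminus(S^d\vee S^d)=\RR^d\times\RR^d$, the connected sum can be viewed as replacing the point $y_t$ by a pair: a punctured neighborhood of $y_t$ is identified by inversion with the end of $\RR^d\times \RR^d$. We let the segment from $x_t$ to $y_t$ correspond to a coordinate ray. It then becomes a smooth arc from $x_t$ to the pair, the \emph{tether}. The union of the pair and the tether is the \emph{core} $\Gamma_t\subset P_t$.

On $P_t\setminus(D\cup\Gamma_t)$ take the radial vector field pointing towards the origin, and multiply it by a positive function that decays so fast that the product extends smoothly by zero to $P_t$. Its flow is an isotopy of embeddings
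$$\rho_\lambda\colon P_t\rightarrow P_t,\quad \lambda\geq0,$$
which fixes $D\cup\Gamma_t$. For large $\lambda$ it maps $P_t\setminus D$ into any given neighborhood of $F_t\cup\Gamma_t$. We refer to precomposition with $\rho_\lambda$ as \emph{shrinking}.

A \emph{handle of type $t$} is an embedding $v\colon P_t\rightarrow M$ that is the identity on $D$. Its core is $|v|=v(\Gamma_t)$. Since $x_t\in|v|$, handles with disjoint cores have different types. Let $X_J$ be the space, in the $C^\infty$-topology, of tuples $(v_t)_{t\in J}$ of handles with disjoint cores, $v_t$ being of type $t$. The tuples for which the sets $v_t(P_t\setminus D)$ are disjoint form the space $\Emb_D(P_J,M)$ of embeddings that are the identity on $D$. Shrinking preserves this subspace and moves any compact subset of $X_J$ into it. Hence the $G$-equivariant inclusion is a weak equivalence,
\begin{equation} \label{eq:shrink}
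\Emb_D(P_J,M)\stackrel{\sim}{\longrightarrow}X_J .
\end{equation}

\subsection{Acyclicity}
Call $Z\subset M$ \emph{thin} if it is a finite union of cores of handles and of spheres in $M\setminus D$. Then $U_Z=M\setminus(D\cup Z)$ is simply connected, and we write $\gamma_Z=\gamma(U_Z)$. Note that $\gamma_\emptyset\geq g$.

\begin{lemma} \label{lemma:thin}
Let $Z$ be thin. In {\rm(i)} and {\rm(ii)}, let $h$ be a handle with pair $(a,b)$.
\begin{enumerate}
\item[(i)] If $a\cap Z$ is finite, then $\gamma_{Z\cup a}\geq\gamma_Z-1$.
\item[(ii)] If $a\cap Z$ is empty and $b\cap Z$ is finite, then $\gamma_{Z\cup|h|}\geq\gamma_Z-1$.
\item[(iii)] If $\gamma_Z\geq1$, then there is a handle whose core misses $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) and (ii), apply the corresponding parts of Proposition \ref{prop:genus} in $U_Z$, with $A=a\setminus Z$ and $A=b\setminus Z$ respectively. Deleting the tether does not lower the genus, since a system in general position misses an arc.

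For (iii), choose $t$ with $x_t\notin Z$, and join $x_t$ to a pair in $U_Z$ by an arc through $U_Z$. Thickening the pair and the arc gives an embedding of a neighborhood of $D\cup\Gamma_t$ in $P_t$. Precompose it with $\rho_\lambda$ for large $\lambda$.
\end{proof}

Let $\cV=(v_i)_{i\in I}$ be a family of handles, with repetitions allowed. We call $\cV$ \emph{generic} if the handles that occur in it form an open dense subset of the space $\coprod_tX_{\{t\}}$ of all handles. Let $K(\cV,Z)$ be the simplicial complex whose simplices are the finite non-empty sets $\sigma\subset I$ for which the cores $|v_i|$, $i\in\sigma$, are disjoint from each other and from $Z$. We write $|\sigma|$ for the union of these cores, and do not distinguish in notation between a vertex and its handle.

\begin{theorem} \label{thm:acyclic}
If $\cV$ is generic, $Z$ is thin and $\gamma_Z\geq2n+3$, then
$$\rH_n(K(\cV,Z))=0.$$
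\end{theorem}

\begin{proof}
We use induction on $n$, for all $\cV$ and $Z$ at once. There is nothing to prove for $n<-1$. For $n\geq-1$, the handles whose cores miss $Z$ form a non-empty open set, by Lemma \ref{lemma:thin}(iii). So $K(\cV,Z)$ is non-empty, which settles the case $n=-1$. Now let $n\geq0$ and let $z$ be a reduced $n$-cycle.

Say that a handle $v$ is \emph{transverse to} a handle $h$ if the spheres and the tether of $v$ are transverse to both spheres of $h$. If either handle is fixed, this is an open and dense condition on the other, since it can be achieved by a small ambient isotopy supported away from $D$. We can therefore choose a vertex $h$ of $K(\cV,Z)$ such that the finitely many vertices of $z$ are transverse to $h$. The subfamily $\cW$ of all members of $\cV$ transverse to $h$ is again generic. Let $(a,b)$ be the pair of $h$, and set
$$Z_0=Z,\qquad Z_1=Z\cup a,\qquad Z_2=Z\cup|h|,\qquad K_i=K(\cW,Z_i).$$
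Then $K_2\subset K_1\subset K_0$ are full subcomplexes of $K(\cV,Z)$, and $z$ lies in $K_0$. The cone on $K_2$ with apex $h$ is contained in $K(\cV,Z)$. To see that $z$ bounds, it is thus enough to prove
\begin{equation} \label{eq:relative}
\HH_n(K_i,K_{i+1})=0,\quad i=0,1.
\end{equation}

Filter the chain complex of the pair $(K_i,K_{i+1})$ by the number $r\geq1$ of vertices of a simplex that lie outside $K_{i+1}$. The $r$'th quotient is a sum of shifted augmented chain complexes,
\begin{equation} \label{eq:graded}
\bigoplus_\sigma\widetilde{C}_{*-r}\big(K(\cW,Z_{i+1}\cup|\sigma|)\big),
\end{equation}
where $\sigma$ runs over the simplices of $K_i$ with $r$ vertices, none of which lies in $K_{i+1}$.

For such a $\sigma$, applying Lemma \ref{lemma:thin}(ii) $r$ times gives $\gamma_{Z\cup|\sigma|}\geq\gamma_Z-r$. The set $Z\cup|\sigma|$ meets $a\cup b$ in finitely many points, and it misses $a$ if $i=1$. So part (i) of the lemma for $i=0$, and part (ii) for $i=1$, give
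$$\gamma_{Z_{i+1}\cup|\sigma|}\geq\gamma_Z-r-1\geq2(n-r)+3 .$$
By induction, \eqref{eq:graded} has no homology in degree $n$. This proves \eqref{eq:relative}.
\end{proof}

\subsection{Stabilizers and the stabilization map} \label{sec:stabilizers}
We recall the disk theorem and the isotopy extension theorem \cite{Cerf,Palais1,Palais2}.

\begin{theorem}[Cerf, Palais] \label{thm:CP}
Let $N$ be a connected $2d$-manifold without boundary.
\begin{enumerate}
\item[(i)] Any two embeddings of a closed $2d$-disk in $N$ differ by a compactly supported diffeomorphism of $N$.
\item[(ii)] If $N$ is closed and $\sigma\colon P\rightarrow N$ is an embedding of a compact $2d$-manifold, then the map $\Diff(N)\rightarrow\Emb(P,N)$, $\varphi\mapsto\varphi\sigma$, is a locally trivial bundle over a union of components.
\end{enumerate}
\end{theorem}

Write $\cH_q(m)=\HH_q(B\Diff_D(M_m))$. Suppose that $N$ is diffeomorphic to $M_m$ and comes with an embedding of $D$. By (i) there is a diffeomorphism $N\rightarrow M_m$ that is the identity on $D$. The resulting isomorphism $\HH_q(B\Diff_D(N))\cong\cH_q(m)$ is canonical, because inner automorphisms act trivially on the homology of a classifying space.

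If the embedding of $D$ is extended to $D'=D_J$ or $D'=2D$, then the inclusion $\Diff_{D'}(N)\subset\Diff_D(N)$ is a weak equivalence. This follows from (ii), since the derivative at the origin identifies both $\Emb(D',N)$ and $\Emb(D,N)$ up to homotopy with the oriented frame bundle. The stabilization map $s\colon\cH_q(m)\rightarrow\cH_q(m+1)$ is induced by
\begin{equation} \label{eq:s}
\Diff_D(N)\stackrel{\sim}{\longleftarrow}\Diff_{2D}(N)\longrightarrow\Diff_D(N\#T),
\end{equation}
where the sum is formed in the annulus $\interior(2D)\setminus D$ and the second map extends by the identity. By (i), applied to $N$ and to the annulus, $s$ depends neither on the embedding of $2D$ nor on the place in the annulus where the sum is formed.

For $\sigma\in\Emb_D(P_J,M)$, let $M_\sigma$ be the manifold obtained from $M$ by replacing $\sigma(P_J)$ with $D_J$. Thus $M$ is recovered from $M_\sigma$ by connected sums with $T$ at the points $y_t$, $t\in J$, and the stabilizer of $\sigma$ in $G$ is
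$$G_\sigma=\Diff_{D_J}(M_\sigma).$$

\begin{lemma} \label{lemma:cancel}
If $J$ has $p+1$ elements and $0\leq p\leq g-3$, then $M_\sigma\cong M_{g-p-1}$ for every $\sigma\in\Emb_D(P_J,M)$, and $G$ acts transitively on $\Emb_D(P_J,M)$.
\end{lemma}

\begin{proof}
Writing $M$ as the sum of $M_{g-p-1}$ with $p+1$ copies of $T$ gives one $\sigma$ with $M_\sigma\cong M_{g-p-1}$.

Suppose first that $p=0$. By isotopy extension, shrinking a handle $v$ does not change the diffeomorphism type of $M_v$. Two handles $v,w$ with disjoint cores combine after shrinking to an embedding $\tau$, so that
$$M_v\cong M_\tau\#T\cong M_w.$$
As $g\geq3$, the complex of all handles is connected by Theorem \ref{thm:acyclic}. Hence $M_v\cong M_{g-1}$ for every $v$. For general $p$, remove the handles of $\sigma$ one at a time. Each step starts from a manifold $M_m$ with $m\geq g-p\geq3$.

Finally, given $\sigma$ and $\sigma'$, the disk theorem provides a diffeomorphism $M_\sigma\rightarrow M_{\sigma'}$ that is the identity on $D_J$. On putting $P_J$ back we get an element of $G$ that carries $\sigma$ to $\sigma'$.
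\end{proof}

Let $EG\rightarrow B$ be a universal principal $G$-bundle, and put
$$R_J=EG\times_GX_J,\qquad R_\emptyset=B.$$

\begin{proposition} \label{prop:E1}
If $J$ has $p+1$ elements and $0\leq p\leq g-3$, then there is a canonical isomorphism $\HH_q(R_J)\cong\cH_q(g-p-1)$. Under these isomorphisms, each forgetful map $R_J\rightarrow R_{J\setminus\{t\}}$ induces $s$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma:cancel} and Theorem \ref{thm:CP}(ii), the orbit map $G\rightarrow\Emb_D(P_J,M)$ of a point $\sigma$ is a principal $G_\sigma$-bundle. With \eqref{eq:shrink} this gives a weak equivalence $BG_\sigma\rightarrow R_J$, and we saw above that $\HH_q(BG_\sigma)$ is canonically $\cH_q(g-p-1)$. The choice of $\sigma$ is immaterial, since an element of $G$ that carries $\sigma$ to $\sigma'$ induces a diffeomorphism $M_\sigma\rightarrow M_{\sigma'}$ relative to $D_J$. The forgetful map corresponds to the inclusion of stabilizers
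$$\Diff_{D_J}(M_\sigma)\rightarrow\Diff_{D_{J\setminus\{t\}}}(M_\sigma\#T),$$
with the sum formed at $y_t$. Extend $D_J\subset M_\sigma$ to an embedding of $2D$. Restricting the source to $\Diff_{2D}(M_\sigma)$ and enlarging the target to $\Diff_D(M_\sigma\#T)$ turns this inclusion into the second map of \eqref{eq:s}.
\end{proof}

\section{Local sections and homological stability} \label{sec:stability}
We keep the notation of the previous section. By a $\Delta$-space $Y_\bullet$ we mean a simplicial space without degeneracies, and $\HH_*(Y_\bullet)$ denotes the total homology of the double complex of singular chains $C_q(Y_p)$, $p\geq0$. Let $R_p$ be the disjoint union of the $R_J$ for which $J$ has $p+1$ elements. With handles ordered by type, the forgetful maps make $R_\bullet$ a $\Delta$-space over $B$. We compare it with a $\Delta$-space of local sections and then prove Theorem \ref{thm:main}.

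\subsection{Resolutions by open subsets}
Let $B$ be a CW complex and $\Lambda_\bullet$ a $\Delta$-set. Suppose given open sets $O_\alpha\subset B$ for $\alpha\in\Lambda_p$, with $O_\alpha\subset O_{d_i\alpha}$. The spaces $Y_p=\coprod_{\alpha\in\Lambda_p}O_\alpha$ form a $\Delta$-space over $B$. Its fiber over $x\in B$ is the $\Delta$-set $Y_\bullet(x)$ of those $\alpha$ for which $x\in O_\alpha$.

\begin{lemma} \label{lemma:sheaf}
If $\rH_j(Y_\bullet(x))=0$ for all $x\in B$ and all $j\leq n$, then $\HH_k(Y_\bullet)\rightarrow\HH_k(B)$ is an isomorphism for $k\leq n$.
\end{lemma}

\begin{proof}
Add a single index in degree $-1$, with open set $Y_{-1}=B$. By the long exact sequence, it suffices to show that the double complex $C_q(Y_p)$, $p\geq-1$, has no total homology in degrees $\leq n$. As $\Hom(-,\QQ/\ZZ)$ is exact and faithful, we may pass to the dual complex $\prod_{\alpha\in\Lambda_p}C^q(O_\alpha;\QQ/\ZZ)$.

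Open subsets of $B$ are paracompact and locally contractible. By the comparison of singular and sheaf cohomology \cite[\S III.1]{Bredon}, the sheafified singular cochains resolve the constant sheaf $\QQ/\ZZ$, and a map from this resolution to an injective resolution $\mathcal{I}^*$ gives quasi-isomorphisms $C^*(O;\QQ/\ZZ)\rightarrow\mathcal{I}^*(O)$, natural in the open set $O$. So we may pass further to
$$\prod_{\alpha\in\Lambda_p}\mathcal{I}^q(O_\alpha)=\Hom(\mathcal{C}_p,\mathcal{I}^q),\qquad\mathcal{C}_p=\bigoplus_{\alpha\in\Lambda_p}\ZZ_{O_\alpha},$$
where $\ZZ_O$ is the constant sheaf on $O$ extended by zero. The stalk of $\mathcal{C}_*$ at $x$ is the augmented chain complex of $Y_\bullet(x)$, so $\mathcal{C}_*$ is exact in degrees $\leq n$. Since $\mathcal{I}^q$ is injective, the same holds for $\Hom(\mathcal{C}_*,\mathcal{I}^q)$ for every $q\geq0$, and hence for the total complex.
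\end{proof}

\subsection{The resolution by local sections}
We choose the model $B$ of $BG$ to be a CW complex with an open subset $O$ over which there is a section
$$\xi_0\colon O\rightarrow R_{\{1\}}$$
that is a weak equivalence. To arrange this, start with any CW model, and take a CW approximation $Q\rightarrow R_{\{1\}}$ whose projection to the base is cellular. Replace the base by the mapping cylinder of this projection, pull back the universal bundle, and let $O=Q\times[0,1)$.

\begin{proposition} \label{prop:sections}
Suppose that $g\geq2k+3$.
\begin{enumerate}
\item[(i)] The map $\HH_k(R_\bullet)\rightarrow\HH_k(B)$ is surjective.
\item[(ii)] A class in $\HH_k(R_{\{1\}})$ that maps to zero in $\HH_k(B)$ already maps to zero in $\HH_k(R_\bullet)$.
\end{enumerate}
\end{proposition}

\begin{proof}
A \emph{local section of type $t$} is a continuous section of $R_{\{t\}}\rightarrow B$ over an open subset of $B$. Let $\Lambda_p$ be the set of $(p+1)$-tuples of local sections of strictly increasing types. For $\alpha\in\Lambda_p$, let $O_\alpha$ be the set of points at which all the sections in $\alpha$ are defined and their values have disjoint cores. It is open because cores are compact. Evaluation of sections gives maps
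$$Y_\bullet\rightarrow R_\bullet\rightarrow B.$$

Fix $x\in B$ and a point of $EG$ above it. The values $\xi(x)$ of the local sections defined at $x$ then form a family $\cV$ of handles, indexed by the sections. Every handle occurs in $\cV$, since the bundles $R_{\{t\}}\rightarrow B$ are locally trivial. The fiber $Y_\bullet(x)$ is the complex $K(\cV,\emptyset)$, with the vertices of each simplex ordered by type. By Theorem \ref{thm:acyclic} its reduced homology vanishes in degrees $\leq k$. So Lemma \ref{lemma:sheaf} shows that the composite
$$\HH_k(Y_\bullet)\rightarrow\HH_k(R_\bullet)\rightarrow\HH_k(B)$$
is an isomorphism. This proves (i).

For (ii), note that $\xi_0\in\Lambda_0$, so that $O$ is a summand of $Y_0$, mapping to $R_0$ by $\xi_0$. The given class lifts to $\HH_k(O)$. The image of this lift in $\HH_k(Y_\bullet)\cong\HH_k(B)$ is zero, and therefore so is its image in $\HH_k(R_\bullet)$.
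\end{proof}

\subsection{The spectral sequence}
Let $(L_*,\partial)$ be the simplicial chain complex of the full simplex with vertex set $\NN$. It is a free resolution of $\ZZ$, with augmentation $\varepsilon\colon L_0\rightarrow\ZZ$. By Proposition \ref{prop:E1}, the spectral sequence $E^1_{p,q}=\HH_q(R_p)\Rightarrow\HH_{p+q}(R_\bullet)$ has
\begin{equation} \label{eq:E1}
E^1_{p,q}=L_p\otimes\cH_q(g-p-1),\qquad d^1=\partial\otimes s,\qquad\text{for }0\leq p\leq g-3.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After a shift of $g$, the assertion is that
$$s\colon\cH_k(g-1)\rightarrow\cH_k(g)$$
is surjective for $g\geq2k+3$ and injective for $g\geq2k+4$. This is clear for $k=0$. Let $k\geq1$ and assume it in all degrees $q<k$. We claim that
\begin{equation} \label{eq:E2}
E^2_{p,q}=0\quad\text{if $p\geq1$, $0\leq q<k$ and $g\geq p+2q+4$.}
\end{equation}
Indeed, $p+1\leq g-3$, so \eqref{eq:E1} applies in columns $p-1$, $p$ and $p+1$. By induction the first of the maps
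$$\cH_q(g-p-2)\stackrel{s}{\rightarrow}\cH_q(g-p-1)\stackrel{s}{\rightarrow}\cH_q(g-p)$$
is surjective and the second is injective. The boundaries and cycles of $\partial\otimes s$ in $E^1_{p,q}$ therefore agree with those of $\partial\otimes1$. Since $L_*\otimes\cH_q(g-p-1)$ is exact in positive degrees, \eqref{eq:E2} follows.

Suppose that $g\geq2k+3$. Then \eqref{eq:E2} covers all terms with $p+q=k$ and $p\geq1$, so $\HH_k(R_0)\rightarrow\HH_k(R_\bullet)$ is surjective. By Proposition \ref{prop:sections}(i), so is the map $\HH_k(R_0)\rightarrow\HH_k(B)$, which is
$$\varepsilon\otimes s\colon L_0\otimes\cH_k(g-1)\rightarrow\cH_k(g).$$
Hence $s$ is surjective.

Suppose that $g\geq2k+4$. Then \eqref{eq:E2} also covers all terms with $p+q=k+1$ and $p\geq2$, so the kernel of $\HH_k(R_0)\rightarrow\HH_k(R_\bullet)$ is the image of $d^1$. Let $u\in\cH_k(g-1)=\HH_k(R_{\{1\}})$ satisfy $s(u)=0$. By Proposition \ref{prop:sections}(ii), the element $\{1\}\otimes u$ of $E^1_{0,k}$ lies in the image of $\partial\otimes s$. Applying $\varepsilon\otimes1$ gives $u=0$. Hence $s$ is injective.
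\end{proof}

Theorem \ref{thm:BM} follows by tensoring with $\QQ$, since $k<\frac12(g-5)$ implies $g\geq2k+3$. Its hypothesis $k<d-2$ is not needed. The dimension entered the proof only through general position and Whitney's trick, and these were applied to individual submanifolds, never to parametrized families.

\end{document}
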